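\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\ord{\mathrm{ord}}
\def\OO{{\mathcal O}}
\def\GG{{\mathcal G}}
\def\TT{{\mathcal T}}
\def\Qlb{{\bar{\mathbf Q}}_\ell}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Orders of reductions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Suppose $A$ and $B$ are non-zero abelian varieties over a number field $F$.
If $v$ is a prime of $F$ at which both have good reduction, write $k_v$ for
its residue field. Given a prime number $\ell$ and integers $m, n \ge 0$, let
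$S_\ell(m,n)$ be the set of such primes $v \nmid \ell$ for which
$$\ord_\ell\, \#A(k_v) = m \quad\text{and}\quad \ord_\ell\, \#B(k_v) = n.$$

Hall and Perucca \cite{HP} proved that two elliptic curves are isogenous over
$F$ if, for infinitely many $\ell$, the conditions $\ell \mid \#A(k_v)$ and
$\ell \mid \#B(k_v)$ are equivalent on a set of primes $v$ of density one.
They posed the following problem (see \S1 of \cite{HP}): if $A$ and $B$ are
non-isogenous and square-free (i.e., without repeated isogeny factors), decide
whether $S_\ell(m,n)$ has positive density for large $\ell$.

Ratazzi \cite{Rat} extended their theorem to abelian varieties fully of type
$\mathrm{GSp}$, and Perucca \cite{Per} treated products of such varieties and
elliptic curves. T.~Hui \cite{Hui} showed that the prime divisors of the
numbers $\#A(k_v)$ determine an arbitrary square-free $A$ up to isogeny over
an explicit finite extension of $F$. These theorems only distinguish zero
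valuations from non-zero ones.

Here we determine when the answer to the problem of Hall and Perucca is
positive for all $m$ and $n$. Suppose $A$ and $B$ are square-free, the
endomorphisms of $A \times B$ are defined over $F$, and $\ell$ is large. We
prove that {\em all the sets $S_\ell(m,n)$ have positive density if and only
if each of $A$ and $B$ has a simple factor which is not a factor of the other
and whose endomorphism algebra is a field that embeds in $\Q_\ell$} (see
Theorem \ref{main} and Corollary \ref{criterion}). The condition is sufficient
over any ground field. We do not assume the Mumford-Tate conjecture.

This criterion says nothing about varieties that become isogenous over an
extension of $F$, so we next study twists (see Theorems \ref{twist} and
\ref{descent}). In particular, we show that the prime divisors of the numbers
$\#B(k_v)$ determine an absolutely simple $B$ among all simple abelian
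varieties, up to isogeny over $F$ itself (Corollary \ref{radical}).

When the criterion fails we do not give a complete list of the pairs $(m,n)$
that occur. The examples in \S\ref{examples} show that the list can be much
shorter than the endomorphism algebras suggest. We construct non-isogenous
absolutely simple $A$ and $B$ for which $A(k_v)$ and $B(k_v)$ have isomorphic
$\ell$-primary parts, for all but finitely many $v$ and for all $\ell$ in a set
of density as close to $1$ as we wish. Thus the problem has a negative answer
in general, and the theorem of Hall and Perucca, with its arbitrary infinite
set of primes $\ell$, is false for absolutely simple abelian varieties.

\section{Notation and lemmas}
\label{notation}

Fix an algebraic closure $\bar F$ of $F$, and for $F \subseteq M \subseteq
\bar F$ let $\Gamma_M = \Gal(\bar F/M)$. A prime $\ell$ is {\em large} if it
exceeds a constant depending on the abelian varieties and fields under
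discussion. The constant never depends on $m$ or $n$.

Suppose $X$ is an abelian variety over $F$. Homomorphisms and simple (isogeny)
factors are taken over $\bar F$ unless we say otherwise, and
$\End^0$ and $\Hom^0$ stand for $\End \otimes \Q$ and $\Hom \otimes \Q$. If $Y$
is a simple abelian variety over $\bar F$, let $Z_Y$ be the center of
$\End^0(Y)$, and define $d(Y)$ by $[\End^0(Y):Z_Y] = d(Y)^2$. Let
$$d_X(Y) = d(Y) \cdot (\text{the multiplicity of $Y$ as a factor of $X$}).$$
Write $\rho_{X,\ell}$ for the representation of $\Gamma_F$ on the Tate module
$T_\ell(X)$ and on $V_\ell(X) = T_\ell(X) \otimes \Q_\ell$, and let
$\bar V_\ell(X) = V_\ell(X) \otimes \Qlb$. Let $G_\ell(X)$ and $\GG_\ell(X)$ be
the Zariski closures of the image of $\rho_{X,\ell}$ in $\GL(V_\ell(X))$ and in
the $\Z_\ell$-group scheme $\GL(T_\ell(X))$, respectively. There is a smallest
finite extension $F_\Phi(X)$ of $F$ over which $G_\ell(X)$ becomes connected,
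and it does not depend on $\ell$ (see \cite{Serre}). Further finite extensions
do not change $G_\ell(X)$.

\begin{lem}
\label{cheb}
The following are equivalent:
\begin{enumerate}
\item[{(i)}] $S_\ell(m,n)$ has positive density,
\item[{(ii)}] $S_\ell(m,n)$ is not empty,
\item[{(iii)}] for some $\sigma \in \Gamma_F$ we have
$$\ord_\ell \det(1-\rho_{A,\ell}(\sigma)) = m, \qquad
\ord_\ell \det(1-\rho_{B,\ell}(\sigma)) = n.$$
\end{enumerate}
In particular, if (i) holds over a finite extension of $F$, then it holds over
$F$.
\end{lem}

\begin{proof}
If $\sigma$ is a Frobenius element at a good prime $v \nmid \ell$, the two
determinants are $\#A(k_v)$ and $\#B(k_v)$. The condition in (iii) depends only
on the conjugacy class of $\sigma$ in the Galois group of the
$\ell^{m+n+1}$-torsion of $A \times B$. Now apply the Chebotarev density
theorem.
\end{proof}

\begin{lem}
\label{necessary}
Suppose the endomorphisms of $A \times B$ are defined over $F$, and
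$S_\ell(m,n)$ is not empty. Let $Y$ run over the simple factors of
$A \times B$, let $\lambda$ run over the primes of $Z_Y$ above $\ell$, and let
$f_\lambda$ be the residue degree of $\lambda$. Then there are integers
$a_{Y,\lambda} \ge 0$ such that
$$m = \sum_{Y,\lambda} d_A(Y) f_\lambda a_{Y,\lambda}, \qquad
n = \sum_{Y,\lambda} d_B(Y) f_\lambda a_{Y,\lambda}.$$
\end{lem}

\begin{proof}
The varieties $Y$, their endomorphisms, and the isogeny decompositions of $A$
and $B$ can all be defined over $F$. Let $\sigma$ be a Frobenius element at a
prime in $S_\ell(m,n)$. Let $V_\lambda$ and $D_\lambda$ be the
$\lambda$-components of $V_\ell(Y)$ and $\End^0(Y) \otimes \Q_\ell$. The
algebra $D_\lambda$ is central simple of degree $d(Y)$ over the completion
$Z_\lambda$ of $Z_Y$. Therefore the $Z_\lambda$-determinant of an element of
$\End_{D_\lambda}(V_\lambda)$ is the $d(Y)$-th power of its reduced norm. Take
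for $a_{Y,\lambda}$ the $\lambda$-adic valuation of the reduced norm of
$1-\sigma$.
\end{proof}

We will use the following known results.

\begin{thm}
\label{known}
Suppose $X$ is a non-zero abelian variety over $F$, and $F = F_\Phi(X)$. Then:
\begin{enumerate}
\item[{(i)}] {\rm (Faltings \cite{Fal})} $G_\ell(X)$ is reductive, the
endomorphisms of $X$ are defined over $F$, and the commutant of $G_\ell(X)$ in
$\End(V_\ell(X))$ is $\End^0(X) \otimes \Q_\ell$,
\item[{(ii)}] {\rm (Bogomolov \cite{Bog})} $G_\ell(X)$ contains the scalars,
\item[{(iii)}] {\rm (Pink \cite{Pink}, Theorems 3.18 and 5.10)} over $\Qlb$,
the group $G_\ell(X)$ is generated by the images of cocharacters whose weights
on $\bar V_\ell(X)$ lie in $\{0,1\}$,
\item[{(iv)}] {\rm (Serre \cite{Serre}, Wintenberger \cite{Win}; see Theorem
1.2 of \cite{Zopen})} for large $\ell$, the group scheme $\GG_\ell(X)$ is
reductive, and the index of $\rho_{X,\ell}(\Gamma_F)$ in
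$\GG_\ell(X)(\Z_\ell)$ is bounded independently of $\ell$,
\item[{(v)}] {\rm (Serre, Larsen-Pink \cite{LP}; see Proposition 2.4 of
\cite{Zsplit})} for $v$ in a set of density one, the Frobenius eigenvalues of
$X$ at $v$ generate a torsion-free subgroup of $\bar\Q^\times$.
\end{enumerate}
\end{thm}

\begin{rem}
\label{powers}
If $C$ bounds the index in (iv) and $c = C!$, then for large $\ell$ the $c$-th
power of every element of $\GG_\ell(X)(\Z_\ell)$ lies in
$\rho_{X,\ell}(\Gamma_F)$.
\end{rem}

If $F = F_\Phi(X)$, then by Theorem \ref{known}i we have a decomposition
\begin{equation}
\label{decomp}
\bar V_\ell(X) \cong \bigoplus_{Y,\tau} W_{Y,\tau}^{\,d_X(Y)}.
\end{equation}
Here $Y$ runs over the simple factors of $X$, $\tau$ runs over the embeddings
of $Z_Y$ in $\Qlb$, and the $W_{Y,\tau}$ are pairwise non-isomorphic
irreducible representations of $G_\ell(X)$. If $X = A \times B$, then
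$W_{Y,\tau}$ occurs $d_A(Y)$ times in $\bar V_\ell(A)$ and $d_B(Y)$ times in
$\bar V_\ell(B)$.

Part (iii) of the next lemma amounts to Pink's theorem that the $W_{Y,\tau}$
are minuscule. The use of their weights to compare reductions goes back to
\cite{Zsplit}, \cite{Hui}, and \cite{KL}. Part (i) is what allows us to
prescribe two valuations at once.

\begin{lem}
\label{weights}
Suppose $F = F_\Phi(X)$, $T$ is a maximal torus of $G_\ell(X)$ over $\Qlb$, and
$\Omega$ is the set of weights of $T$ on $\bar V_\ell(X)$. Suppose
$\omega \in \Omega$. Then:
\begin{enumerate}
\item[{(i)}] if $P \subseteq \Omega - \{\omega\}$ and $\#P \le 2$, there is a
cocharacter $y$ of $T$ such that $\langle \omega,y\rangle = 1$,
$\langle \alpha,y\rangle = 0$ for $\alpha \in P$, and
$\langle \Omega,y\rangle \subseteq \{-1,0,1\}$,
\item[{(ii)}] there is a cocharacter $\nu$ of $T$ such that
$\langle \omega,\nu\rangle > \langle \alpha,\nu\rangle$ for all
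$\alpha \in \Omega - \{\omega\}$,
\item[{(iii)}] $\omega$ occurs in exactly one of the $W_{Y,\tau}$, and it
occurs there with multiplicity one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of cocharacters $\mu$ of $T$ with
$\langle \Omega,\mu\rangle \subseteq \{0,1\}$. It is finite, since $\Omega$
generates the character group of $T$, and it is stable under the Weyl group.
We claim that it spans the rational cocharacter space of $T$. Every
cocharacter of $G_\ell(X)$ is conjugate to one of $T$. So by Theorem
\ref{known}iii, each irreducible component of the root system contains a root
$\gamma$ with $\langle \gamma,\mu\rangle \ne 0$ for some $\mu \in \Sigma$.
The span of $\Sigma$ contains
$\mu - s_\gamma\mu = \langle \gamma,\mu\rangle\gamma^\vee$, and hence all the
coroots of that component. By Theorem \ref{known}iii again, the span maps onto
the rational cocharacter space of the abelianization of $G_\ell(X)$. This
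proves the claim.

By Theorem \ref{known}ii there is an $h \in \Sigma$ with
$\langle \Omega,h\rangle = \{1\}$, and $\Sigma$ is stable under
$\mu \mapsto h - \mu$. Therefore for each $\alpha \in \Omega - \{\omega\}$
there is a $\mu_\alpha \in \Sigma$ with
$$\langle \omega,\mu_\alpha\rangle = 1, \qquad
\langle \alpha,\mu_\alpha\rangle = 0.$$
If $P$ is empty take $y = h$, and if $P = \{\alpha\}$ take $y = \mu_\alpha$.
Suppose $P = \{\alpha,\beta\}$. If neither $\mu_\alpha$ nor $\mu_\beta$ will
do, then $\langle \beta,\mu_\alpha\rangle = \langle \alpha,\mu_\beta\rangle
= 1$, and we take $y = \mu_\alpha + \mu_\beta - h$. This gives (i). For (ii),
take $\nu = \sum_{\alpha \ne \omega} \mu_\alpha$.

By (ii), $\omega$ is a vertex of the convex hull of the weights of any
$W_{Y,\tau}$ in which it occurs. It is therefore conjugate under the Weyl group
to the highest weight of $W_{Y,\tau}$, and (iii) follows.
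\end{proof}

If $T$ is defined over $\Q_\ell$, we call a weight {\em rational} if it is
defined over $\Q_\ell$.

\begin{prop}
\label{torus}
Suppose $F = F_\Phi(X)$ and $w$ is a positive integer. Then there is a positive
integer $e$ such that for every large $\ell$ there is a maximal torus $\TT$ of
$\GG_\ell(X)$, with set of weights $\Omega$, having the following properties.
\begin{enumerate}
\item[{(i)}] If $\tau(Z_Y) \subseteq \Q_\ell$, then the highest and lowest
weights of $W_{Y,\tau}$ (for a suitable Borel subgroup) are rational.
\item[{(ii)}] Suppose $P \subseteq \Omega$ is a set of at most two rational
weights, and $u_\alpha \in (\Z_\ell^\times)^e$ for $\alpha \in P$. Then there
is a $t \in \TT(\Z_\ell) \cap \rho_{X,\ell}(\Gamma_F)$ such that
$$\alpha(t) = u_\alpha \text{ for } \alpha \in P, \qquad
\omega(t)^w \not\equiv 1 \pmod{\ell} \text{ for } \omega \in \Omega - P.$$
\end{enumerate}
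\end{prop}

\begin{proof}
Let $N = 2\dim(X)$, let $f = N!$, let $c$ be as in Remark \ref{powers}, and let
$e = cf$. Take $\ell$ so large that Theorem \ref{known}iv applies and
$\ell - 1 > Ncw$. By Lang's theorem and Hensel's lemma, $\GG_\ell(X)$ has a
Borel subgroup over $\Z_\ell$, which contains a maximal torus $\TT$. If
$\tau(Z_Y) \subseteq \Q_\ell$, then the corresponding summand of
(\ref{decomp}) is defined over $\Q_\ell$, and we have (i).

The torus $\TT$ splits over an unramified extension of $\Z_\ell$. The Frobenius
automorphism $\varphi$ of that extension permutes $\Omega$, so $\varphi^f$ acts
trivially on the characters and cocharacters of $\TT$. For $\alpha \in P$,
apply Lemma \ref{weights}i to $\alpha$ and $P - \{\alpha\}$ to obtain a
cocharacter $y$, and let $y_\alpha = \sum_{j=0}^{f-1}\varphi^j y$. Then
$y_\alpha$ is defined over $\Z_\ell$, it pairs to $f$ with $\alpha$, and it
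pairs to $0$ with the other element of $P$, if there is one. Write
$u_\alpha = z_\alpha^e$ with $z_\alpha \in \Z_\ell^\times$, and let
$$t_0 = \prod_{\alpha \in P} y_\alpha(z_\alpha) \in \TT(\Z_\ell).$$
Then $\alpha(t_0)^c = u_\alpha$ for $\alpha \in P$.

Let $R$ be the finite group of elements of $\TT(\Z_\ell)$ which have finite
order prime to $\ell$ and are killed by the elements of $P$. Suppose
$\omega \in \Omega - P$. We will show that $\#\omega(R) \ge \ell - 1$. Take $y$
as in Lemma \ref{weights}i for $\omega$ and $P$, let $\xi$ be a primitive
$(\ell^f-1)$-th root of unity in $\Qlb$, and let
$$s = \prod_{j=0}^{f-1} (\varphi^j y)(\xi^{\ell^j}).$$
Then $s$ is the norm of $y(\xi)$, and $s \in R$ since the elements of $P$ are
rational. We have $\omega(s) = \xi^b$, where
$b = \sum_{j=0}^{f-1}\langle \varphi^{-j}\omega,y\rangle \ell^j$. The
coefficients in this sum lie in $\{-1,0,1\}$, and the first is $1$. Therefore
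$$0 < |b| \le (\ell^f-1)/(\ell-1),$$
so the order of $\omega(s)$ is at least $\ell - 1$, as desired.

Reduction modulo $\ell$ is injective on $\omega(R)$. Hence the proportion of
$s \in R$ with $\omega(st_0)^{cw} \equiv 1 \pmod{\ell}$ is at most
$cw/(\ell-1) < 1/N$. Since $\#\Omega \le N$, some $s \in R$ satisfies this
congruence for no $\omega \in \Omega - P$. Take $t = (st_0)^c$.
\end{proof}

The proof of the next lemma follows the method of Larsen and Pink \cite{LP}.

\begin{lem}
\label{disjoint}
Suppose $F = F_\Phi(X)$, $M$ is a finite Galois extension of $F$, and
$\gamma \in \Gal(M/F)$. Then there is a number field $L$ such that for every
large $\ell$ that splits completely in $L$, some element of
$\ker(\rho_{X,\ell})$ restricts to $\gamma$.
\end{lem}

\begin{proof}
By Theorem \ref{known}v we can choose a good prime $v$ and a Frobenius element
$\sigma$ at $v$ such that $\sigma$ restricts to $\gamma$ and the Frobenius
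eigenvalues at $v$ generate a free abelian group $\Lambda$. Let $c$ be as in
Remark \ref{powers}, for $X$ over $M$. Choose a number field $L$ containing
$\Lambda$, and a homomorphism $r : \Lambda \to L^\times$ with $r(x)^c = x$ for
all $x \in \Lambda$. Choose a polynomial $Q$ over $L$ such that $Q(x) = r(x)$
for every Frobenius eigenvalue $x$.

Suppose $\ell$ is large and splits completely in $L$, and embed $L$ in
$\Q_\ell$. The element $g = \rho_{X,\ell}(\sigma)$ is diagonalizable over
$\Q_\ell$. The Zariski closure of the group it generates is a split torus with
character group $\Lambda$, and $Q(g)$ is the point of this torus given by $r$.
So $Q(g) \in G_\ell(X)(\Q_\ell)$ and $Q(g)^c = g$. The coefficients of $Q$ are
$\ell$-integral, so $Q(g) \in \GG_\ell(X)(\Z_\ell)$. Therefore
$g = \rho_{X,\ell}(\sigma')$ for some $\sigma' \in \Gamma_M$, and
$\sigma\sigma'^{-1}$ is the element we want.
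\end{proof}

\section{Orders of reductions}
\label{orders}

\begin{thm}
\label{main}
Suppose $A$ and $B$ are abelian varieties over a number field $F$, and $\ell$
is large. Suppose $Y$ is a simple factor of $A$ which is not a factor of $B$,
and $Z_Y$ embeds in $\Q_\ell$. Then:
\begin{enumerate}
\item[{(i)}] $S_\ell(a\,d_A(Y),0)$ has positive density for every $a \ge 0$,
\item[{(ii)}] if $Y'$ is a simple factor of $B$ which is not a factor of $A$,
and $Z_{Y'}$ embeds in $\Q_\ell$, then $S_\ell(a\,d_A(Y),b\,d_B(Y'))$ has
positive density for all $a, b \ge 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X = A \times B$. By Lemma \ref{cheb} we may assume that $F = F_\Phi(X)$.
Apply Proposition \ref{torus} with $w = 1$, and take $\ell > 2e$, so that every
element of $1 + \ell\Z_\ell$ is an $e$-th power. By Proposition \ref{torus}i,
some $W_{Y,\tau}$ has a rational weight $\alpha$. By Lemma \ref{weights}iii,
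$\alpha$ has multiplicity $d_A(Y)$ in $\bar V_\ell(A)$ and does not occur in
$\bar V_\ell(B)$. In case (ii) we obtain in the same way a rational weight
$\beta$ which has multiplicity $d_B(Y')$ in $\bar V_\ell(B)$ and does not occur
in $\bar V_\ell(A)$. In case (i), let $b = 0$.

Put $\alpha$ in $P$ if $a > 0$, with $u_\alpha = 1 + \ell^a$, and put $\beta$
in $P$ if $b > 0$, with $u_\beta = 1 + \ell^b$. Let $t$ be given by Proposition
\ref{torus}ii. Then $1 - \omega(t)$ is a unit for every weight
$\omega \notin P$. So the determinant of $1 - t$ has valuation $a\,d_A(Y)$ on
$V_\ell(A)$. On $V_\ell(B)$ it has valuation $0$ in case (i) and $b\,d_B(Y')$
in case (ii). Now apply Lemma \ref{cheb}.
\end{proof}

\begin{cor}
\label{criterion}
Suppose $A$ and $B$ are square-free abelian varieties over a number field $F$,
the endomorphisms of $A \times B$ are defined over $F$, and $\ell$ is large.
Then the following are equivalent:
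\begin{enumerate}
\item[{(i)}] $S_\ell(m,n)$ has positive density for all $m, n \ge 0$,
\item[{(ii)}] neither $S_\ell(1,0)$ nor $S_\ell(0,1)$ is empty,
\item[{(iii)}] each of $A$ and $B$ has a simple factor which is not a factor of
the other and whose endomorphism algebra is a field that embeds in $\Q_\ell$.
\end{enumerate}
If $A$ and $B$ are square-free over $\bar F$, then (iii) implies (i) whether or
not the endomorphisms are defined over $F$.
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{main}ii.
Suppose $S_\ell(1,0)$ is not empty. By Lemma \ref{necessary} there are $Y$ and
$\lambda$ with $d_A(Y) = f_\lambda = a_{Y,\lambda} = 1$ and $d_B(Y) = 0$. So
$Y$ is a factor of $A$ and not of $B$, and $\End^0(Y) = Z_Y$. Since $\ell$ is
large it is unramified in $Z_Y$, and the completion of $Z_Y$ at $\lambda$ is
$\Q_\ell$. By symmetry, (ii) implies (iii).
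\end{proof}

\begin{cor}
\label{simple}
Suppose $A$ and $B$ are absolutely simple and not isogenous over $\bar F$,
their endomorphisms are defined over $F$, $\ell$ is large, and $Z_A$ and $Z_B$
embed in $\Q_\ell$. Then $S_\ell(m,n)$ has positive density if and only if
$d(A)$ divides $m$ and $d(B)$ divides $n$.
\end{cor}

\begin{proof}
Combine Lemma \ref{necessary} and Theorem \ref{main}ii.
\end{proof}

\begin{rem}
If $Z_Y = \Q$, then Theorem \ref{main}i applies to every large $\ell$. Suppose
that for infinitely many $\ell$ the implication
$\ell \mid \#A(k_v) \Rightarrow \ell \mid \#B(k_v)$ holds on a set of primes
$v$ of density one. It follows that every simple factor $Y$ of $A$ with
$Z_Y = \Q$ is a factor of $B$. In contrast with \cite{Rat} and \cite{Per},
nothing is assumed here about the size of the Galois images.
\end{rem}

We now turn to abelian varieties that may become isogenous over $\bar F$.

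\begin{thm}
\label{twist}
Suppose $A$ and $B$ are abelian varieties over a number field $F$, $\End^0(A)$
is a field, and $A$ and $B$ are isogenous over $\bar F$ but not over
$F_\Phi(A)$. Then there is a number field $L$ such that for every large $\ell$
that splits completely in $L$, the set $S_\ell(m,n)$ has positive density for
all $m, n \ge 0$.
\end{thm}

\begin{proof}
By Lemma \ref{cheb} we may assume that $F = F_\Phi(A)$. Let $Z = \End^0(A)$ and
let $\psi : A \to B$ be an isogeny. Since $\Gamma_F$ acts trivially on $Z$, the
map $\chi(\sigma) = \psi^{-1}\sigma(\psi)$ is a character with values in
$Z^\times$. It has finite order $w > 1$. If we use $\psi$ to identify
$V_\ell(B)$ with $V_\ell(A)$, then
$$\rho_{B,\ell}(\sigma) = \chi(\sigma)\rho_{A,\ell}(\sigma)$$
(compare Lemma 2.5 and Remark 2.6 of \cite{SZ}). Let $M$ be the fixed field of
$\ker(\chi)$, and fix a value $\zeta \ne 1$ of $\chi$. Apply Proposition
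\ref{torus} to $A$ over $M$, with this $w$, to obtain $e$, $\TT$, and $\Omega$.
By Lemma \ref{disjoint} there is a number field $L$ such that for large $\ell$
splitting completely in $L$ there is a $\sigma_0 \in \Gamma_F$ with
$$\rho_{A,\ell}(\sigma_0) = 1, \qquad \chi(\sigma_0) = \zeta.$$
Enlarge $L$ so that it contains $Z$ and the $ew$-th roots of unity, and suppose
also that $\ell > 2ew$.

Every embedding $\tau$ of $Z$ in $\Qlb$ now lands in $\Q_\ell$, and every
weight has multiplicity one in $\bar V_\ell(A)$. Either there are at least two
representations $W_{A,\tau}$, or there is one and its dimension is at least
two. In both cases Proposition \ref{torus}i gives two distinct rational weights
$\alpha$ and $\beta$. If $\omega$ is a weight of $W_{A,\tau}$, let
$\zeta_\omega = \tau(\zeta)$. This is a $w$-th root of unity, it lies in
$(\Z_\ell^\times)^e$, and it is not congruent to $1$ modulo $\ell$.

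Put $\alpha$ in $P$ if $m > 0$ and put $\beta$ in $P$ if $n > 0$, with
$$u_\alpha = 1 + \ell^m, \qquad u_\beta = \zeta_\beta^{-1}(1+\ell^n).$$
Let $t = \rho_{A,\ell}(\sigma)$, with $\sigma \in \Gamma_M$, be given by
Proposition \ref{torus}ii. The eigenvalues of $\sigma_0\sigma$ are the
$\omega(t)$ on $V_\ell(A)$, and the $\zeta_\omega\omega(t)$ on $V_\ell(B)$. If
$\omega \notin P$, neither is congruent to $1$, since
$\omega(t)^w \not\equiv 1$. For $\alpha \in P$ they are $1 + \ell^m$ and
$\zeta_\alpha(1+\ell^m)$, and for $\beta \in P$ they are
$\zeta_\beta^{-1}(1+\ell^n)$ and $1 + \ell^n$. Therefore $\sigma_0\sigma$
satisfies the condition of Lemma \ref{cheb}iii.
\end{proof}

For $n = 0$ we can dispense with the hypotheses on $\End^0(A)$ and
$F_\Phi(A)$. This requires us to work in every connected component of
$G_\ell(A \times B)$.

\begin{prop}
\label{eigen}
Suppose $B$ is absolutely simple, and at every prime of good reduction for
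$A \times B$, each Frobenius eigenvalue of $A$ is a Frobenius eigenvalue of
$B$. Then $A$ is isogenous over $F$ to a power of $B$.
\end{prop}

\begin{proof}
Fix $\ell$, let $G$ be $G_\ell(A \times B)$ over $\Qlb$, and write its elements
as $g = (g_A,g_B)$. The condition that the characteristic polynomial of $g_A$
divide the $2\dim(A)$-th power of that of $g_B$ is Zariski closed, and
Frobenius elements are dense. Therefore:
\begin{equation}
\label{contain}
\text{for all $g \in G$, every eigenvalue of $g_A$ is an eigenvalue of $g_B$.}
\end{equation}
Fix a Borel subgroup of the identity component $G^0$, and a maximal torus $T$
in it. Applying (\ref{contain}) to an element of $T$ at which distinct weights
take distinct values, we see that every weight of $\bar V_\ell(A)$ occurs in
$\bar V_\ell(B)$. By Lemma \ref{weights}iii, $A$ is isogenous over $\bar F$ to
$B^k$ for some $k$.

Let $D = \End^0(B)$, $Z = Z_B$, and $U = \Hom^0(B,A)$. Then $U$ is a right
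$D$-vector space of dimension $k$, and
$\End^0(A) = \End_D(U) \cong \mathrm{M}_k(D)$ has center $Z$. The group
$\Gamma_F$ acts on $D$ and on $U$ through a finite quotient. We will show that
\begin{equation}
\label{traces}
\mathrm{tr}_\Q(\sigma \mid U) = k \cdot \mathrm{tr}_\Q(\sigma \mid D)
\quad \text{for all } \sigma \in \Gamma_F.
\end{equation}
Averaging over $\sigma$ then gives
$\dim_\Q \Hom^0_F(B,A) = k\dim_\Q \End^0_F(B)$. So $B^k$ is an isogeny factor
of $A$ over $F$, and the proposition follows by comparing dimensions.

If $\sigma$ acts non-trivially on $Z$, then it permutes the eigenspaces of $Z$
in $U \otimes \bar\Q$, and in $D \otimes \bar\Q$, without fixing any of them.
Both sides of (\ref{traces}) are then zero.

Suppose $\sigma$ acts trivially on $Z$. By the Skolem-Noether theorem there is
a $u \in D^\times$ with $\sigma(x) = uxu^{-1}$ for all $x \in D$. The map
$\psi \mapsto \sigma(\psi)u$ is a $D$-linear automorphism of $U$. So for some
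$u' \in \End^0(A)^\times$ we have
$$\sigma(\psi) = u'\psi u^{-1} \quad \text{for all } \psi \in U.$$
Since $\sigma$ acts with finite order, some power of $u'$ lies in $Z$, and $u'$
is semisimple. Let $Q$ be the minimal polynomial of $u$ over $Z$. It is
irreducible, since $D$ is a division algebra. We claim that $Q(u') = 0$.

Choose $g \in \rho_{A \times B,\ell}(\sigma)G^0$ which normalizes both $T$ and
the Borel subgroup. Since $G^0$ commutes with $\End^0(A \times B)$, conjugation
by $g$ induces $\sigma$ on $D$ and on $U$. Fix an embedding $\tau$ of $Z$ in
$\Qlb$, let $\alpha$ be the highest weight of $W_{B,\tau}$, and let $A_\alpha$
and $B_\alpha$ be the $\alpha$-weight spaces in $\bar V_\ell(A)$ and
$\bar V_\ell(B)$. Since $g$ commutes with $Z$ and normalizes the Borel
subgroup, it fixes $\alpha$ and preserves $A_\alpha$ and $B_\alpha$. The space
$B_\alpha$ has dimension $d(B)$, so it is a simple module over
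$D \otimes_{Z,\tau} \Qlb$. The element $u^{-1}g_B$ commutes with $D$, so it
acts on $B_\alpha$ as a scalar $\eta$. Further,
$u'^{-1}g_A\psi = \psi u^{-1}g_B$ for $\psi \in U$, and the spaces
$\psi(B_\alpha)$ span $A_\alpha$. Therefore
$$g = \eta u' \text{ on } A_\alpha, \qquad g = \eta u \text{ on } B_\alpha.$$

Take $\nu$ as in Lemma \ref{weights}ii for the weight $\alpha$. Conjugation by
$g$ permutes the weights and fixes $\alpha$. Replacing $\nu$ by the sum of the
elements of its finite orbit, we may assume that the image of $\nu$ commutes
with $g$. Let $j = \langle \alpha,\nu\rangle$, let $x'$ be an eigenvalue of
$u'$ on $A_\alpha$, and let $z \in \Qlb^\times$. Then $z^j\eta x'$ is an
eigenvalue of $g\nu(z)$ on $\bar V_\ell(A)$. On $\bar V_\ell(B)$, every
eigenvalue of $g\nu(z)$ is either $z^j\eta x$ with $x$ an eigenvalue of $u$ on
$B_\alpha$, or $z^i$ times an eigenvalue of $g_B$ with $i < j$. Apply
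(\ref{contain}) to $g\nu(z)$, with $z$ outside a finite set. We find that $x'$
is an eigenvalue of $u$ on $B_\alpha$, and hence a root of $\tau(Q)$. As $u'$
is semisimple, $Q(u')$ annihilates $A_\alpha$. But $A_\alpha$ is a non-zero
module over the simple algebra $\End^0(A)$, so $Q(u') = 0$, as claimed.

By the Skolem-Noether theorem, $u'$ is now conjugate in $\mathrm{M}_k(D)$ to
the diagonal matrix with all diagonal entries $u$. In other words, $U$ has a
$D$-basis $\psi_1,\dots,\psi_k$ with $u'\psi_i = \psi_i u$. This basis is fixed
by $\sigma$, and (\ref{traces}) follows.
\end{proof}

\begin{thm}
\label{descent}
Suppose $A$ and $B$ are abelian varieties over a number field $F$, $B$ is
absolutely simple, and $A$ is not isogenous over $F$ to a power of $B$. Then
there are a positive integer $m_0$ and a number field $L$ such that for every
large $\ell$ that splits completely in $L$, the set $S_\ell(am_0,0)$ has
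positive density for all $a \ge 1$.
\end{thm}

\begin{proof}
By Proposition \ref{eigen}, at some good prime $v$ there is a Frobenius
eigenvalue $x$ of $A$ which is not one of $B$. Let $m_0$ be its multiplicity.
Let $X = A \times B$, and let $c$ be as in Remark \ref{powers} for $X$ over
$F_\Phi(X)$. Let $L$ contain the Frobenius eigenvalues of $X$ at $v$ and a
$c$-th root of $x$. Suppose $\ell$ is large and splits completely in $L$, and
embed $L$ in $\Q_\ell$. The distinct eigenvalues are then units which remain
distinct modulo $\ell$. The scalar $(1+\ell^a)x^{-1}$ is a $c$-th power in
$\Z_\ell^\times$, so by Theorem \ref{known}ii it lies in
$\rho_{X,\ell}(\Gamma_F)$. Its product with a Frobenius element at $v$ has the
eigenvalue $1 + \ell^a$ with multiplicity $m_0$ on $V_\ell(A)$, and has no
other eigenvalue congruent to $1$ on $V_\ell(X)$. Now apply Lemma \ref{cheb}.
\end{proof}

\begin{cor}
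\label{radical}
Suppose $B$ is absolutely simple, and for every $\ell$ in a set of density one
the implication
$$\ell \mid \#A(k_v) \ \Longrightarrow\ \ell \mid \#B(k_v)$$
holds on a set of primes $v$ of density one. Then $A$ is isogenous over $F$ to
a power of $B$.
\end{cor}

\begin{proof}
A set of density one contains infinitely many primes that split completely in
any given number field. Apply Theorem \ref{descent}.
\end{proof}

\section{Examples}
\label{examples}

Our first example shows that the hypothesis on $\ell$ in Corollary \ref{simple}
cannot be replaced by the necessary conditions of Lemma \ref{necessary}. It
also shows that no density less than one would suffice for the set of $\ell$ in
Corollary \ref{radical}. The second shows that in Corollary \ref{radical} it is
not enough for $B$ to be simple over $F$.

\subsection{Example}
We use two CM-types which generate the same Galois module. Closely related
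pairs were used by Lombardo \cite{Lom} to construct non-isogenous abelian
varieties with the same division fields.

Let $q \ge 5$ be a prime, let $K$ be a cyclic extension of $\Q$ of degree $q$,
and let $E$ be the compositum of $K$ with an imaginary quadratic field. (For
$q = 5$ one can take $E = \Q(\zeta_{11})$.) Then $E$ is a CM-field, and
$\Gal(E/\Q)$ is generated by complex conjugation $\iota$ and an element
$\theta$ of order $q$. In the integral group ring of $\Gal(E/\Q)$, let
$N = 1 + \theta + \dots + \theta^{q-1}$ and let
$$\Psi_A = (1+\theta) + \iota(N-1-\theta), \qquad
\Psi_B = (1+\theta^2) + \iota(N-1-\theta^2).$$
Each of these is the sum of the elements of a CM-type. Let $A$ and $B$ be
$q$-dimensional abelian varieties over $\bar\Q$ with complex multiplication by
the ring of integers $\OO_E$, whose CM-types consist of the inverses of the
elements occurring in $\Psi_A$ and $\Psi_B$, respectively (see \cite{ST}).

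Both $\Psi_A$ and $\Psi_B$ involve two elements of $\langle\theta\rangle$,
while their products with any $\iota\theta^i$ involve $q - 2 > 2$. Also,
$\theta^i(1+\theta) \ne 1 + \theta^2$ for all $i$, and no non-trivial power of
$\theta$ fixes $1 + \theta$ or $1 + \theta^2$. So the two CM-types have trivial
stabilizers and are not translates of each other. Therefore $A$ and $B$ are
absolutely simple and are not isogenous over $\bar\Q$.

Let $F$ be a number field which contains the ray class field of $E$ modulo $3$,
and over which $A$, $B$, their endomorphisms, and their $3$-torsion points are
defined. Suppose $v \nmid 3$ is a prime of $F$ of good reduction which is
unramified over $\Q$. Let $\pi_A, \pi_B \in \OO_E$ be the Frobenius
endomorphisms at $v$.

\begin{claim}
\label{frob}
There is an $a \in \OO_E$ such that $\pi_A = a^{\Psi_A}$ and
$\pi_B = a^{\Psi_B}$.
\end{claim}

\begin{proof}
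By class field theory, the ideal $N_{F/E}(v)$ has a generator
$a \equiv 1 \pmod 3$. By the Shimura-Taniyama formula (\S13 of \cite{ST}),
$\pi_A$ and $a^{\Psi_A}$ generate the same ideal. Both have absolute value
$(\#k_v)^{1/2}$ in every complex embedding, so their ratio is a root of unity.
Both are congruent to $1$ modulo $3$, so the ratio is $1$. The same argument
applies to $B$.
\end{proof}

\begin{claim}
\label{same}
If $\ell$ does not split completely in $K$ and $v \nmid \ell$, then the
$\ell$-primary parts of $A(k_v)$ and $B(k_v)$ are isomorphic.
\end{claim}

\begin{proof}
Choose an odd positive integer $j$ with $2j \equiv 1 \pmod q$, and let
$$r = \sum_{i=0}^{q+1}(-\theta)^i, \qquad
r' = \sum_{i=0}^{j-1}(-\theta^2)^i.$$
Each sum has an odd number of terms. So $rN = r'N = N$, and
$$r(1+\theta) = 1 + \theta^{q+2} = 1 + \theta^2, \qquad
r'(1+\theta^2) = 1 + \theta^{2j} = 1 + \theta.$$
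Therefore $r\Psi_A = \Psi_B$ and $r'\Psi_B = \Psi_A$. By Lemma \ref{frob} we
have $\pi_B = \pi_A^r$ and $\pi_A = \pi_B^{r'}$.

Let $\lambda$ be a prime of $E$ above $\ell$. The order of its decomposition
group is divisible by $q$, so $\theta$ fixes $\lambda$. For each $s \ge 1$, the
group of elements of $E^\times$ congruent to $1$ modulo $\lambda^s$ is
therefore stable under $\Z[\theta]$. It follows that
$$\ord_\lambda(\pi_A - 1) = \ord_\lambda(\pi_B - 1).$$
The $\ell$-primary part of $A(k_v)$ is isomorphic to
$$T_\ell(A)/(\pi_A - 1)T_\ell(A) \cong (\OO_E \otimes \Z_\ell)/(\pi_A - 1),$$
and similarly for $B$. This proves the lemma.
\end{proof}

The primes $\ell$ in Lemma \ref{same} have density $1 - 1/q$. For each of them,
Lemma \ref{cheb} shows that $S_\ell(m,n)$ is empty whenever $m \ne n$. On the
other hand, if $\ell$ is large and splits completely in $E$, then every
$S_\ell(m,n)$ has positive density, by Corollary \ref{simple}.

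\subsection{Example}
Let $C$ be an elliptic curve over $F$ without complex multiplication, and let
$M$ be a Galois extension of $F$ whose group is the alternating group on five
letters. This group has irreducible rational representations of dimensions $5$
and $6$. On the elements of orders $1$, $2$, $3$, and $5$, their characters
take the values
$$5,\ 1,\ -1,\ 0 \qquad\text{and}\qquad 6,\ -2,\ 0,\ 1,$$
respectively. Hence in both representations, the set of eigenvalues of an
element of order $r$ is the set of all $r$-th roots of unity. Choose invariant
lattices, and let $A$ and $B$ be the corresponding twists of $C^5$ and $C^6$.
They are simple over $F$, and neither is isogenous to a power of the other.

Suppose $v$ is a good prime for $C$ which is unramified in $M$, with Frobenius
of order $r$ in $\Gal(M/F)$. Then $\#A(k_v)$ and $\#B(k_v)$ are both products,
with positive exponents, of the algebraic integers $1 - \zeta x$, where
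$\zeta^r = 1$ and $x$ is a Frobenius eigenvalue of $C$. So the two numbers have
the same prime divisors. By Lemma \ref{cheb}, the sets $S_\ell(m,0)$ and
$S_\ell(0,m)$ are empty for every $\ell$ and every $m > 0$. (See \cite{KL} for
a related example with products of quadratic twists.)

\end{document}
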